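\documentclass[prd,twocolumn,eqsecnum,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\Lh}{\hat{\mathbf{L}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{Testing the Kerr nature of each component of a massive black hole binary to all multipole orders using precession sidebands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-induced multipole moments leave an imprint on the inspiral of a compact binary which can distinguish black holes from their mimickers. Existing tests of this kind stop at the octupole and see only one combination of the two octupole moments. Here we derive the leading contribution of every spin-induced moment of either body to the waveform of a precessing binary, for arbitrary spin tilts and any unequal masses. Each spin produces its own sideband, whose phase responds to the moments of that body. We show that, apart from a countable set of tilts, the waveform determines all the moments of both bodies, and we obtain the leading post-Newtonian term of the Fisher matrix in closed form. With signal-to-noise ratio $\rho$ and orbital velocity $v_0$ in the band, the errors on the two individual octupole parameters scale as $1/(\rho v_0^2)$. For the octupole and every higher moment, the power of $v_0$ is the best possible. We also find a linear relation between the two precession frequencies and the spin-orbit phase which holds for Kerr black holes. It measures the symmetric quadrupole parameter with an error of order $v_0/\rho$, compared with $1/\rho$ in the aligned-spin test proposed for LISA and DECIGO. We illustrate the formulas for intermediate-mass binaries observed by DECIGO.
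\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Gravitational wave observations of stellar-mass binaries are now routinely used to ask whether the merging objects are black holes~\cite{GWTC4}. The space-based detectors LISA~\cite{LISA} and DECIGO~\cite{DECIGO} are designed to observe supermassive and intermediate-mass binaries at much larger signal-to-noise ratios (SNRs). The reach of a test will then depend strongly on which parameters the waveform is able to separate.

The multipole moments of a Kerr black hole are fixed by its mass and spin~\cite{Hansen}, while those of a mimicker such as a boson star depend on its structure~\cite{RyanBS}. For body $A=1,2$, with mass $m_A$ and dimensionless spin $\chi_A$, we write the mass moments (even $\ell$) and the current moments (odd $\ell$) as
\begin{equation}
\mathcal{M}_{A\ell}+i\mathcal{S}_{A\ell}=C_{A\ell}\,m_A\,(i\chi_A m_A)^\ell .
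\label{eq:moments}
\end{equation}
A Kerr black hole has $C_{A\ell}=1$ for all $\ell$. The usual quadrupole and octupole parameters are $\kappa_A=C_{A2}$ and $\lambda_A=C_{A3}$, with $\kappa_{s,a}=(\kappa_1\pm\kappa_2)/2$ and $\lambda_{s,a}=(\lambda_1\pm\lambda_2)/2$. In the post-Newtonian (PN) expansion in the orbital velocity $v$, the $\ell$th moment first affects the phase at relative order $v^{n_\ell}$, where
\begin{equation}
n_\ell=2\ell\ \ (\ell\ \text{even}),\qquad n_\ell=2\ell+1\ \ (\ell\ \text{odd}).
\end{equation}

A test based on $\kappa_s$ was proposed in Ref.~\cite{KAM}. Krishnendu and Yelikar~\cite{KY} applied it to LISA and DECIGO, using aligned spins and setting $\kappa_a=\lambda_a=0$. They found $\Delta\kappa_s\leq0.1$ for a few percent of a simulated LISA population and for $46\%$ of a DECIGO population, and they left precession to future work. Later studies included higher harmonics and precession~\cite{Kong,Divyajyoti}. The octupole test has been developed further~\cite{Saini} and applied to GW241011~\cite{Das}, and S\"anger \emph{et al.}~\cite{Sanger} give recent forecasts for $\kappa_s$, $\kappa_a$ and $\lambda_s$. In the phase correction used by these tests, $\lambda_1$ and $\lambda_2$ share a single 3.5PN coefficient. One combination of them is therefore unmeasurable at any SNR.

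The works closest to ours are those of Ryan and of Lyu \emph{et al.} Ryan~\cite{Ryan95} showed that the phase or the precession frequencies of a test particle on a nearly circular, nearly equatorial orbit determine all the moments of the central body (see also Ref.~\cite{LiLovelace}). We borrow his order-by-order inversion. LaHaye \emph{et al.}~\cite{LaHaye} built a waveform with $\kappa_A$ in the precession equations. Lyu \emph{et al.}~\cite{Lyu} found numerically that this tightens the constraints and separates $\kappa_1$ from $\kappa_2$. Precession driven by generic quadrupoles was treated in Ref.~\cite{Loutrel}. We also use the decomposition of a precessing signal into harmonics~\cite{Lundgren,Chatziioannou,Fairhurst}, and the observation that its Fisher matrix is approximately a sum over them~\cite{OShaughnessy}.

In this paper we extend the test to all the moments of both bodies. We derive their leading contributions to the precessing waveform [Eqs.~(\ref{eq:dPsi}) and (\ref{eq:dalpha})], show that the waveform determines every $C_{A\ell}$, and obtain the errors in closed form [Eq.~(\ref{eq:red})]. We also give a sum rule for the quadrupole [Eq.~(\ref{eq:sumrule})], which improves the error of Ref.~\cite{KY} by one power of the velocity. To our knowledge the sum rule, the error scalings and the separation of the two bodies for all $\ell\geq3$ are new. Table~\ref{Tab:Main} summarizes the results. They are analytical and hold at leading PN order.

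\begin{table}[b]
\begin{tabular}{lcc}
\hline\hline
Parameters & Aligned spins & This work\\
 & (lower bound) & (attained)\\
\hline
$\kappa_s$, with $\kappa_a=0$ & $1$ & $v_0$\\
$\kappa_1$ and $\kappa_2$ & $v_0^{-1}$ & $1$\\
$\lambda_1$ and $\lambda_2$ & $v_0^{-3}$ & $v_0^{-2}$\\
$C_{1\ell}$ and $C_{2\ell}$, $\ell\geq4$ & $v_0^{4-n_\ell}$ & $v_0^{5-n_\ell}$\\
\hline\hline
\end{tabular}
\caption{Scaling of the SNR times the marginalized $1\sigma$ error with the velocity $v_0$ in the band, for generic spins. In the first, third and fourth rows our scaling could not be improved even if the masses and spins were known. With the truncated phase of Refs.~\cite{KY,Sanger}, the aligned-spin errors on $\lambda_1$ and $\lambda_2$ are infinite.}
\label{Tab:Main}
\end{table}

Section~\ref{sec:details} derives the waveform and sets up the parameter estimation. The results are established in Sec.~\ref{sec:res}, and their scope is discussed in Sec.~\ref{sec:con}.

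\section{Details of the analysis}\label{sec:details}

\subsection{Waveform model}\label{subsec:wf}

We consider an adiabatic quasicircular inspiral in general relativity, with $m_1>m_2$ and with both spins nonzero and misaligned. The bodies have the moments (\ref{eq:moments}). As is usual in this test, their tidal and absorption coefficients are held at the black hole values. The waveform is understood as a PN series, whose higher coefficients we shall not need explicitly.

We set $G=c=1$ and use the redshifted total mass $M$ as the unit. We write $X_A=m_A/M$ and $\eta=X_1X_2$. The label $B$ denotes the companion of $A$, and $\delta_A=X_A-X_B$. The spin magnitudes are $S_A=X_A^2\chi_A$. At leading order the orbital frequency, separation, orbital angular momentum and inspiral rate are
\begin{equation}
\omega=v^3,\quad r=v^{-2},\quad L=\frac{\eta}{v},\quad \frac{dt}{dv}=\frac{5}{32\eta v^9}.
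\label{eq:newt}
\end{equation}

\subsubsection{Precession frequencies}

The orbit-averaged precession equations are~\cite{Racine,LaHaye}
\begin{align}
r^3\dot{\bS}_A&=\left(F_A\mathbf{L}+\tfrac12\bS_B\right)\times\bS_A,\label{eq:prec}\\
F_A&=b_A-\left(k_A\bS_A+\tfrac32\bS_B\right)\cdot\Lh/L,\nonumber
\end{align}
where $b_A=2+3X_B/(2X_A)$ and $k_A=3\kappa_AX_B/(2X_A)$. Corrections to Eqs.~(\ref{eq:newt}) and (\ref{eq:prec}) start at relative order $v^2$, and depend on the spins only from relative order $v^3$.

Take the $z$ axis along $\bJ=\mathbf{L}+\bS_1+\bS_2$. Let $(R_A,\varphi_A,Z_A)$ be the cylindrical components of $\bS_A$, and let $\psi=\varphi_1-\varphi_2$. Eliminating $\mathbf{L}$ gives
\begin{align}
r^3\dot\varphi_1&=F_1J-\left(F_1-\tfrac12\right)\Big(Z_2-\frac{Z_1R_2}{R_1}\cos\psi\Big),\label{eq:phidot}\\
r^3\dot Z_1&=-\left(F_1-\tfrac12\right)R_1R_2\sin\psi,
\end{align}
and the same equations with $1\leftrightarrow2$ and $\psi\to-\psi$. We expand in $1/L$. Put $d_A=b_A-\frac12=3/(2X_A)$ and $\Lambda=(d_1-d_2)L$. Up to a constant of order one and terms of order $1/L$,
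\begin{equation}
r^3\dot\psi=\Lambda+T\cos\psi,\quad T=\frac{d_1Z_1R_2}{R_1}-\frac{d_2Z_2R_1}{R_2}.
\end{equation}
To first order, the time average of $\cos\psi$ is thus $-T/(2\Lambda)$. The oscillating parts of the other variables are
\begin{equation}
\frac{\tilde Z_1}{d_1}=-\frac{\tilde Z_2}{d_2}=\frac{R_1R_2}{\Lambda}\cos\psi,\quad \tilde R_A=-\frac{Z_A\tilde Z_A}{R_A}.
\label{eq:osc}
\end{equation}
Define $s_A=\langle\bS_A\cdot\Lh\rangle$ and $w_A=S_A^2-s_A^2$, where the brackets denote the average over a cycle of $\psi$. Adding the contributions of $\langle\cos\psi\rangle$ and of Eq.~(\ref{eq:osc}), we find that the terms in $1/R_1^2$ cancel:
\begin{equation}
\Big\langle\frac{Z_1R_2}{R_1}\cos\psi\Big\rangle=\frac{d_1w_2+2d_2s_1s_2}{2\Lambda}+O(L^{-2}).
\end{equation}
To the same accuracy, $J=L+s_1+s_2+(w_1+w_2)/(2L)$ and $\langle Z_A\rangle=s_A+w_A/L$. We insert these in the average of Eq.~(\ref{eq:phidot}) and use $d_1d_2/(d_1-d_2)=-3/(2\delta_1)$. The mean precession frequencies $\Omega_A=\langle\dot\varphi_A\rangle$ are then
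\begin{equation}
r^3\Omega_A=b_AL+U_A+V_A/L+O(L^{-2}),
\label{eq:Omega}
\end{equation}
with
\begin{align}
U_A={}&(b_A-k_A)s_A-s_B,\label{eq:U}\\
V_A={}&\frac{b_Aw_A}{2}+\Big(1-\frac{3}{\delta_A}\Big)\frac{w_B}{4}\nonumber\\
&-k_As_A^2-\frac32\Big(1+\frac{1}{\delta_A}\Big)s_1s_2 .\label{eq:V}
\end{align}
As a check, put $I_A=s_A+w_A/(2L)$, so that $J=L+I_1+I_2$. These expressions give $\partial\Omega_1/\partial I_2=\partial\Omega_2/\partial I_1$ at fixed $L$, as expected for frequencies derived from a Hamiltonian.

The $s_A$ drift only slowly during the inspiral. By Eq.~(\ref{eq:osc}),
\begin{equation}
\bS_A\cdot\Lh=s_A+v\,\zeta_A\cos\psi+O(v^2),
\label{eq:nearid}
\end{equation}
with $\zeta_A$ independent of $v$. Below relative order $v^3$, radiation reaction only shrinks $L$~\cite{Apostolatos,Kidder}. The remaining torques are $O(v^3\dot L)$, and change $\bS_A\cdot\Lh$ by at most $O(v^2)$ per $e$-fold of $v$. Hence $ds_A/d\ln v=-v\zeta_A\cos\psi+O(v^2)$, whose average is $O(v^2)$. From now on $S_A$, $s_A$ and $w_A$ denote the limits as $v\to0$, which leaves Eq.~(\ref{eq:Omega}) unchanged. The tilts are defined by $c_A=\cos\theta_A=s_A/S_A$, with $0<\theta_A<\pi$.

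The precession phases $\alpha_A=\int\Omega_A\,dt$ are
\begin{align}
\alpha_A={}&\alpha_{Ac}-\frac{5}{32}\Big[\frac{b_A}{3v^3}+\frac{U_A}{2\eta v^2}+\frac{V_A+\nu_A}{\eta^2v}\Big]\nonumber\\
&+O(\ln v),
\label{eq:alpha}
\end{align}
where the 1PN coefficient $\nu_A$ depends only on $\eta$.

\subsubsection{Carrier and sidebands}

The component of $\Lh$ transverse to $\bJ$, written as a complex number, is $-\sum_A\epsilon_Ae^{i\alpha_A}+O(v^2)$, where
\begin{equation}
\epsilon_A=S_A\sin\theta_A\;v/\eta .
\end{equation}
This is small for \emph{any} tilts. Rotating the dominant mode into the frame of $\bJ$ therefore gives a carrier $e^{-2i\Phi}$ in $h_{22}$, and two sidebands $\epsilon_Ae^{-i(2\Phi-\alpha_A)}$ in $h_{21}$. In the stationary phase approximation, with $v=(\pi Mf)^{1/3}$, the detector strain is
\begin{equation}
\tilde h\propto f^{-7/6}\Big[H_0e^{i\Psi_0}+H_1\sum_A\epsilon_Ae^{i\Psi_A}+\dots\Big].
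\label{eq:wf}
\end{equation}
Here $\Psi_A-\Psi_0=\alpha_A[1+O(v^2)]$. In terms of the antenna patterns $F_{+,\times}$ and the inclination $\iota$ of $\bJ$,
\begin{align}
|H_0|^2&=\tfrac14F_+^2(1+\cos^2\iota)^2+F_\times^2\cos^2\iota,\nonumber\\
|H_1|^2&=\sin^2\iota\,(F_+^2\cos^2\iota+F_\times^2).
\label{eq:H}
\end{align}
The omitted lines have time-domain phases which are integer combinations of $\Phi$, $\alpha_1$ and $\alpha_2$. Those with phases $\Phi$ and $3\Phi$ have relative amplitude $O(v)$, and all other omitted terms are $O(v^2)$. The line with phase $\Phi$ in $h_{21}$ has, relative to $h_{22}$, the amplitude~\cite{Arun}
\begin{equation}
\frac{\delta_1}{3}v-\frac12\Big(\frac{s_1}{X_1}-\frac{s_2}{X_2}\Big)v^2+O(v^3).
\label{eq:h21}
\end{equation}

The carrier phase is
\begin{align}
\Psi_0={}&2\pi ft_c-\phi_c+\frac{3}{128\eta v^5}\Big[1+\psi_2v^2\nonumber\\
&+(4\beta-16\pi)v^3+(\psi_4-10\sigma)v^4\nonumber\\
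&+\tau v^5\ln v+\dots\Big].
\label{eq:Psi}
\end{align}
Here $\psi_2=3715/756+55\eta/9$, $\psi_4$ depends only on $\eta$, and
\begin{align}
\beta={}&\beta_1s_1+\beta_2s_2,\qquad \beta_A=\frac{113}{12}+\frac{25X_B}{4X_A},\label{eq:beta}\\
\sigma={}&\frac{79s_1s_2}{8\eta}+\sum_A\Big[\frac{5\kappa_A(2s_A^2-w_A)}{2X_A^2}\nonumber\\
&+\frac{6s_A^2+7w_A}{96X_A^2}-\frac{2b_Aw_A}{3\eta}\Big].\label{eq:sigma}
\end{align}
Apart from the last term of $\sigma$, these are the averages of the standard coefficients~\cite{Kidder,Poisson,Mikoczi}. The last term is the Thomas phase~\cite{Apostolatos}. On average $\dot\Phi$ exceeds the in-plane orbital frequency by $\frac12\sum_A\Omega_A\epsilon_A^2$, which adds $5\sum_Ab_Aw_A/(32\eta^2v)$ to $\Psi_0$.

\subsubsection{Contribution of the $\ell$th multipole moment}

Let $C_{A\ell}$ change by $\delta C_{A\ell}$, which need not be small. We abbreviate $n=n_\ell$ and define
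\begin{equation}
u_{A\ell}=(X_A\chi_A)^\ell\,\delta C_{A\ell}.
\end{equation}
We claim that, up to relative corrections $O(v)$ and shifts of the integration constants,
\begin{align}
\delta\Psi_0&=\frac{\cA_\ell}{\eta}\,v^{n-5}\sum_Au_{A\ell}P_\ell(c_A),\label{eq:dPsi}\\
\epsilon_A\,\delta\alpha_A&=\frac{\cB_\ell}{\eta}\,v^{n-5}\,u_{A\ell}P^1_\ell(c_A).\label{eq:dalpha}
\end{align}
Here $P_\ell$ is the Legendre polynomial, $P^1_\ell(c)=\sqrt{1-c^2}\,P_\ell'(c)$, and
\begin{equation}
\cA_\ell=\frac{5g_\ell N_\ell}{16(n-5)(n-8)},\qquad \cB_\ell=\frac{5g_\ell}{32(n-6)},
\label{eq:AB}
\end{equation}
with
\begin{align}
\ell\ \text{even:}\ \ &g_\ell=-|P_\ell(0)|,&&N_\ell=(n+1)(n+2),\nonumber\\
\ell\ \text{odd:}\ \ &g_\ell=2|P_{\ell-1}(0)|,&&N_\ell=(n-1)(n+4).\nonumber
\end{align}
For $\ell=4$ the factor $1/(n-8)$ is replaced by $\ln v$. None of these coefficients vanishes. The first few are listed in Table~\ref{Tab:AB}.

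\begin{table}[t]
\begin{tabular}{ccccc}
\hline\hline
$\ell$ & 2 & 3 & 4 & 5\\
\hline
$n_\ell$ & 4 & 7 & 8 & 11\\
$\cA_\ell$ & $-75/64$ & $-165/16$ & $-(225/64)\ln v$ & $125/64$\\
$\cB_\ell$ & $5/128$ & $5/32$ & $-15/512$ & $3/128$\\
\hline\hline
\end{tabular}
\caption{Coefficients of the carrier and sideband phase shifts.}
\label{Tab:AB}
\end{table}

The leading effect of a moment is its coupling to the mass of the companion. In the rest frame of body $A$, with polar angles $(\vartheta,\varphi)$ about its spin, the moment contributes~\cite{Thorne,Ryan95}
\begin{align}
\delta g_{tt}&=2\mathcal{M}_{A\ell}\,P_\ell(\cos\vartheta)/r^{\ell+1},\nonumber\\
\delta g_{t\varphi}&=-2\mathcal{S}_{A\ell}\sin^2\vartheta\,P'_\ell(\cos\vartheta)/(\ell r^\ell).
\end{align}
The Lagrangian changes by $m_B(\delta g_{tt}/2+\delta g_{t\varphi}\dot\varphi)$. This term is bilinear in the two bodies and depends only on their relative motion, so it holds at any mass ratio. Its average over a circular orbit is linear in a symmetric trace-free tensor of rank $\ell$, and is invariant under rotations about $\Lh$. It therefore equals the aligned-spin value times $P_\ell(c_A)$.

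Let $e=0$ for even $\ell$ and $e=1$ for odd $\ell$, and put $j=\ell+1-e$. Using $P'_\ell(0)=\ell P_{\ell-1}(0)$, the averaged Lagrangian is
\begin{equation}
\bar{\mathcal{L}}=\eta\Big[\frac{r^2\omega^2}{2}+\frac1r-g_\ell u_{A\ell}P_\ell(c_A)\frac{\omega^e}{r^j}\Big].
\label{eq:Lbar}
\end{equation}
Write $x=g_\ell u_{A\ell}P_\ell(c_A)v^n$. The radial equation $\partial\bar{\mathcal{L}}/\partial r=0$ and the energy $E=\omega\,\partial\bar{\mathcal{L}}/\partial\omega-\bar{\mathcal{L}}$ give
\begin{equation}
\frac{\delta r}{r}=-\frac{jx}{3},\qquad E=-\frac{\eta v^2}{2}\Big[1+\frac{2(n-1)}{3}x\Big].
\end{equation}
At leading order, a body moment of rank $\ell$ makes a direct contribution varying on the orbital timescale only to system moments of rank greater than $\ell$. These affect the flux at relative order $v^{n+2}$ or higher. The flux therefore changes only through the orbital quadrupole $\eta r^2$, by the fraction $4\delta r/r$. Energy balance gives
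\begin{equation}
\frac{\delta(dt/dv)}{dt/dv}=\frac{(n-1)(n+2)+4j}{3}\,x=\frac{N_\ell}{3}\,x .
\end{equation}
Integrating $d^2\Psi_0/d\omega^2=2\,dt/d\omega$ twice yields Eq.~(\ref{eq:dPsi}). Inside the bracket of Eq.~(\ref{eq:Psi}) it reproduces the known terms $-50u_{A2}P_2(c_A)v^4$~\cite{Poisson} and, for aligned spins, $-440u_{A3}v^7$~\cite{Marsat,KAM}.

The perturbation of the averaged Hamiltonian is $\delta\bar H=-\delta\bar{\mathcal{L}}=\eta v^2x$. It depends on the direction of $\bS_A$ only through $c_A$. It therefore turns this spin about $\Lh$ at the additional rate
\begin{equation}
\delta\Omega_A=\frac{1}{S_A}\frac{\partial\,\delta\bar H}{\partial c_A}=\frac{\eta g_\ell u_{A\ell}}{S_A}P'_\ell(c_A)\,v^{n+2},
\label{eq:dOmega}
\end{equation}
and exerts no torque on $\bS_B$. Integrating with Eq.~(\ref{eq:newt}) yields Eq.~(\ref{eq:dalpha}).

It remains to check that every other effect of $\delta C_{A\ell}$ is of higher order.

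(i) The other couplings of the moment are smaller than the one in Eq.~(\ref{eq:Lbar}) by at least one power of $v$. The largest is that of a current moment to the spin of the companion.

(ii) The reaction torque turns $\Lh$ at a rate $O(v^{n+3})$. The changes in $r$, $L$ and $dt/dv$ are of relative order $v^n$ and shift $\alpha_A$ by $O(v^{n-3})$. Both effects are small compared with Eq.~(\ref{eq:dOmega}), which shifts $\alpha_A$ by $O(v^{n-6})$. The change in the Thomas term is $O(v^{n+1})$ relative to $\omega$.

(iii) The drift of the tilts changes. The torque from $\delta\bar H$ is orthogonal to both $\bS_A$ and $\mathbf{L}$. With (i) and (ii), the conservative rates of both projections $\bS_{1,2}\cdot\Lh$ thus change by $O(v^{n+3})$. The rate $\dot\psi=O(v^5)$ changes by the fraction $O(v^{n-3})$. Each effect alters Eq.~(\ref{eq:nearid}) by $O(v^{n-2})$. The radiative torques change by $O(v^n\dot L)$, which contributes $O(v^{n-1})$ per $e$-fold. At fixed limiting tilts, the averages $\langle\bS_A\cdot\Lh\rangle$ therefore change by $O(v^{n-2})$. This enters the carrier through $\beta$ at relative order $v^{n+1}$, and enters $\Omega_A$ through $U_A$ at order $v^{n+4}$.

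This establishes Eqs.~(\ref{eq:dPsi}) and (\ref{eq:dalpha}). The two equations contain the same power of $v$. A sideband is weaker than the carrier by a factor $v$, but its phase is more sensitive by a factor $1/v$. Each multipole order thus supplies three comparable observables for two unknowns.

\subsection{Parameter estimation and detector configurations}\label{subsec:pe}

For stationary Gaussian noise with spectral density $S_n(f)$, the errors at large SNR are $\Delta\Theta_i=[(\Gamma^{-1})_{ii}]^{1/2}$, where~\cite{CutlerFlanagan,Vallisneri}
\begin{equation}
\Gamma_{ij}=4\,\mathrm{Re}\int\partial_i\tilde h\,\partial_j\tilde h^*\,\frac{df}{S_n(f)} .
\end{equation}
We evaluate $\Gamma$ for a binary black hole. As in Ref.~\cite{KY}, the location and orientation of the source are fixed. For any $N\geq2$ the free parameters are
\begin{equation}
\Theta=\{M_c,\eta,\chi_A,\theta_A,\alpha_{Ac},t_c,\phi_c,\tau,C_{A2},\dots,C_{AN}\},
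\label{eq:params}
\end{equation}
where $M_c$ is the chirp mass. We have included the 2.5PN coefficient $\tau$ as an independent parameter. This allows for an unknown term in the flux at the order where horizon absorption enters~\cite{Alvi}, and it can only increase the errors.

Fix a finite band, bounded away from zero frequency, on which $S_n$ is positive and continuous. Choose a reference frequency $f_0$ in it and put
\begin{equation}
v_0=(\pi Mf_0)^{1/3},\quad y=\frac{v}{v_0},\quad d\mu\propto\frac{f^{-7/3}df}{S_n(f)},
\end{equation}
with $\int d\mu=1$. The PN limit is $v_0\to0$ at fixed $\eta$, $\chi_A$ and $\theta_A$. It describes binaries which merge well above the band. Constants $\ln v_0$ are absorbed in $t_c$, $\phi_c$ and $\alpha_{Ac}$, so the logarithms in Eqs.~(\ref{eq:alpha}), (\ref{eq:Psi}) and in $\cA_4$ become $\ln y$.

We denote the SNR of the carrier by $\rho$ and put $G=|H_1/H_0|^2$, which we assume finite and nonzero. For several interferometers with the same $S_n$, the quantities $|H_0|^2$ and $|H_1|^2$ are summed over them. The detector enters our results only through $\rho$, $G$ and $\mu$, so they apply equally to LISA and DECIGO. For orientation, $v_0\simeq0.09$ for $10^4M_\odot$ at 5~mHz, and $v_0\simeq0.14$ for $10^3M_\odot$ at 0.17~Hz.

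\section{Testing the nature of the individual components}\label{sec:res}

We first show that the waveform fixes all the moments (Sec.~\ref{subsec:unique}). We then derive the errors (Sec.~\ref{subsec:mass}) and bound their distribution over orientations (Sec.~\ref{subsec:pop}). Equations~(\ref{eq:dPsi}) and (\ref{eq:dalpha}) involve $(u_{1\ell},u_{2\ell})$ through the matrix
\begin{equation}
\mathsf{P}_\ell=\begin{pmatrix}P_\ell(c_1)&P_\ell(c_2)\\ P^1_\ell(c_1)&0\\0&P^1_\ell(c_2)\end{pmatrix}.
\end{equation}
The zeros of $P_\ell$ are simple, so $P_\ell$ and $P^1_\ell$ never vanish together. Hence $\mathsf{P}_\ell$ has rank two if and only if
\begin{equation}
\big(P'_\ell(c_1),\,P'_\ell(c_2)\big)\neq(0,0).
\label{eq:cond}
\end{equation}
For each $\ell$ this excludes only $(\ell-1)^2$ points in the plane of the two tilts.

\subsection{Recovery of all the multipole moments}\label{subsec:unique}

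\emph{The PN expansions of $h_{22}$ and $h_{21}$ determine the masses, the spin magnitudes and the tilts. If Eq.~(\ref{eq:cond}) holds for $2\leq\ell\leq N$, they also determine $C_{1\ell}$ and $C_{2\ell}$ for all these $\ell$. The bodies need not be close to Kerr black holes.}

The leading term of $\Psi_0$ gives $M_c$. The next gives $\eta^{-2/5}\psi_2$, which has a negative derivative for $0<\eta\leq1/4$ and so fixes $\eta$. The 1.5PN term gives $\beta_1s_1+\beta_2s_2$, and Eq.~(\ref{eq:h21}) gives $s_1/X_1-s_2/X_2$. These two combinations are independent because $\beta_A>0$. The sidebands are assigned to the two bodies by their leading frequencies, since $b_1\neq b_2$, and their amplitudes give $w_1$ and $w_2$. This fixes $\chi_A$ and $\theta_A$ without reference to any $C_{A\ell}$.

Now suppose that two binaries have the same modes, and that $\ell\leq N$ is the lowest order at which their moments differ. Since $n_\ell$ is strictly increasing, higher moments do not contribute at the order of Eqs.~(\ref{eq:dPsi}) and (\ref{eq:dalpha}). Equality of the three phases then requires $\mathsf{P}_\ell(u_{1\ell},u_{2\ell})^T=0$. By Eq.~(\ref{eq:cond}) both differences vanish, which is a contradiction. Outside a countable set of tilts, the waveform therefore determines every spin-induced moment of both bodies.

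\subsection{Errors as a function of the total mass}\label{subsec:mass}

At fixed SNR the total mass enters through $v_0\propto M^{1/3}$. To find the leading term of $\Gamma^{-1}$, we use the lowest coefficients of the three phases as coordinates. Consider the Jacobian
\begin{equation}
\mathcal{J}=\det\frac{\partial(\beta,\sigma,U_1,U_2,V_1,V_2)}{\partial(s_1,s_2,w_1,w_2,k_1,k_2)}
\end{equation}
at the Kerr values $k_A=b_A-2$. For given masses and spin magnitudes it is a polynomial in $c_1$ and $c_2$. At $s_1=0$, the only nonzero entry in the column of $k_1$ is $\partial\sigma/\partial k_1=-5w_1/(3\eta)$. Among the remaining rows, only $V_1$ and $V_2$ depend on $w_A$. Equations~(\ref{eq:U}), (\ref{eq:V}) and (\ref{eq:beta}) then give
\begin{equation}
|\mathcal{J}|=\frac{5w_1|s_2|}{48\eta}(\beta_1+2\beta_2)\Big(4b_1b_2+\frac{9}{\delta_1^2}-1\Big),
\end{equation}
which is positive for $s_2\neq0$. For all unequal masses and nonzero spins, $\mathcal{J}$ therefore vanishes at most on an algebraic curve of tilts. We assume $\mathcal{J}\neq0$ and replace $(\chi_A,\theta_A,\kappa_A)$ by $(\beta,\sigma,U_A,V_A)$.

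In these coordinates each derivative of the waveform has the leading form
\begin{equation}
\partial\tilde h\propto if^{-7/6}\Big[H_0\,e_0\,e^{i\Psi_0}+H_1\sum_Ae_A\,e^{i\Psi_A}\Big],
\label{eq:deriv}
\end{equation}
where the real functions $e_0$ and $e_A$ are the leading parts of $\partial\Psi_0$ and $\epsilon_A\partial\alpha_A$. They are listed in Table~\ref{Tab:deriv}.

\begin{table}[t]
\begin{tabular}{lcc}
\hline\hline
Parameter & $e_0$ & $e_A$\\
\hline
$\ln M_c,\ \eta$ & $\propto v^{-5},\ v^{-3}$ & 0\\
$\beta,\ \sigma$ & $\propto v^{-2},\ v^{-1}$ & 0\\
$\phi_c,\ \tau,\ f_0t_c$ & $\propto 1,\ \ln y,\ y^3$ & 0\\
$U_A$ & 0 & $-5\sqrt{w_A}/(64\eta^2v)$\\
$V_A$ & 0 & $-5\sqrt{w_A}/(32\eta^3)$\\
$\alpha_{Ac}$ & 0 & $\sqrt{w_A}\,v/\eta$\\
$u_{A\ell}$, $\ell\geq3$ & $\cA_\ell P_\ell(c_A)v^{n-5}/\eta$ & $\cB_\ell P^1_\ell(c_A)v^{n-5}/\eta$\\
\hline\hline
\end{tabular}
\caption{Leading derivatives of the waveform. A parameter with label $A$ has $e_B=0$.}
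\label{Tab:deriv}
\end{table}

To justify Eq.~(\ref{eq:deriv}), rescale each parameter by the power of $v_0$ which makes its row of order one. Then $\partial\Psi_0=O(1)$ and $\partial\alpha_A=O(1/v_0)$ for every parameter. By stationarity, the derivative of the phase of a line is the derivative of its time-domain phase at the stationary time. Thus $\partial\Psi_A=\partial\alpha_A+O(1)$, the lines $\Phi$ and $3\Phi$ have phase derivatives $O(1)$, and the other omitted lines have phase derivatives $O(1/v_0)$. After multiplication by the amplitudes, all terms omitted from Eq.~(\ref{eq:deriv}) are $O(v_0)$. The derivatives of the amplitudes are also $O(v_0)$, since the rescaled displacements of the masses are small and the spins first enter the amplitudes at order $v$.

Cross terms between the three lines contain phases of order $v_0^{-3}$. These have no stationary point, because $b_1$, $b_2$ and $b_1-b_2$ are nonzero, and so the cross terms vanish as $v_0\to0$. The rescaled matrix $\Gamma/\rho^2$ therefore tends to the Gram matrix of the rows of Table~\ref{Tab:deriv} for the inner product
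\begin{equation}
\int\big(e_0e_0'+Ge_1e_1'+Ge_2e_2'\big)\,d\mu .
\label{eq:gram}
\end{equation}

The parameters other than $u_{A\ell}$ give independent vectors which span exactly
\begin{align}
\mathcal{E}_c&=\mathrm{span}\{y^{-5},y^{-3},y^{-2},y^{-1},1,\ln y,y^3\},\nonumber\\
\mathcal{E}_s&=\mathrm{span}\{y^{-1},1,y\}
\end{align}
in the carrier and in each sideband, respectively. Marginalizing over them projects out these spaces. Let $\hat a_\ell$ be the part of $\cA_\ell y^{n_\ell-5}$ orthogonal to $\mathcal{E}_c$ in $L^2(\mu)$, and let $\hat b_\ell$ be the part of $\cB_\ell y^{n_\ell-5}$ orthogonal to $\mathcal{E}_s$. The reduced matrix, with $3\leq\ell,m\leq N$, is
\begin{align}
\hat\Gamma_{A\ell,A'm}={}&P_\ell(c_A)P_m(c_{A'})\int\hat a_\ell\hat a_m\,d\mu\nonumber\\
&+G\delta_{AA'}P^1_\ell(c_A)P^1_m(c_A)\int\hat b_\ell\hat b_m\,d\mu .
\label{eq:red}
\end{align}
The carrier functions $y^2,y^3\ln y,y^6,y^7,\dots$ are linearly independent modulo $\mathcal{E}_c$. The sideband functions $y^2,y^3,y^6,y^7,\dots$ are linearly independent modulo $\mathcal{E}_s$. A null vector of $\hat\Gamma$ must therefore be annihilated by each $\mathsf{P}_\ell$ separately. Under Eq.~(\ref{eq:cond}) the limiting Gram matrix is thus positive definite, and the limit can be taken inside the inverse. This gives our main result.

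\emph{If $\mathcal{J}\neq0$ and Eq.~(\ref{eq:cond}) holds for $3\leq\ell\leq N$, then for these $\ell$, with all the parameters (\ref{eq:params}) free,}
\begin{equation}
\Delta C_{A\ell}=\frac{\eta\,\big[(\hat\Gamma^{-1})_{A\ell,A\ell}\big]^{1/2}}{\rho\,(X_A\chi_A)^\ell\,v_0^{n_\ell-5}}\,[1+o(1)].
\label{eq:main}
\end{equation}

The power of $v_0$ is optimal. For any displacement $\xi$ of the parameters, the Cauchy--Schwarz inequality gives
\begin{equation}
\Delta\Theta_i\geq|\xi_i|\big/\sqrt{\xi^T\Gamma\xi}.
\label{eq:CS}
\end{equation}
Displacing only $C_{A\ell}$, together with $t_c$ if $\ell=4$, shows that $\rho\,\Delta C_{A\ell}$ is at least of order $v_0^{5-n_\ell}$ even when everything else is known. The same bound applies to $\kappa_s$ with $n_2=4$.

Simple upper bounds follow by dropping the first term of Eq.~(\ref{eq:red}), which is positive semidefinite. Each sideband is then an independent linear fit to the functions $y^{-1}$, $1$, $y$ and $y^{n_\ell-5}$ with $3\leq\ell\leq N$. Let $D_p$ be the distance in $L^2(\mu)$ from $y^p$ to the span of the other functions in this list. Here and below we omit the factors $1+o(1)$. Table~\ref{Tab:deriv} gives
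\begin{align}
\Delta U_A&\leq\frac{64\eta^2v_0}{5\rho\sqrt{Gw_A}\,D_{-1}},\label{eq:dU}\\
\Delta V_A&\leq\frac{32\eta^3}{5\rho\sqrt{Gw_A}\,D_0},\label{eq:dV}\\
\Delta u_{A\ell}&\leq\frac{\eta\,v_0^{5-n_\ell}}{\rho\sqrt G\,|\cB_\ell P^1_\ell(c_A)|\,D_{n_\ell-5}}.\label{eq:du}
\end{align}

\subsubsection{Constraints from the spin-induced quadrupole moments}

Since $\mathcal{J}\neq0$, each $\kappa_A$ is locally a smooth function of $(\eta,\beta,\sigma,U_{1,2},V_{1,2})$. The errors on $V_{1,2}$ are $O(1/\rho)$, and the others are smaller by at least one power of $v_0$. Hence both $\Delta\kappa_1$ and $\Delta\kappa_2$ are $O(1/\rho)$.

One combination is measured better. Equation~(\ref{eq:U}) can be written as
\begin{equation}
U_A=2s_A-s_B-\tfrac32\eta\chi_Ac_A(\kappa_A-1).
\end{equation}
For black holes, the three observables $\beta$, $U_1$ and $U_2$ are thus linear in two spin projections. With $\gamma_A=2\beta_A+\beta_B$, eliminating the projections gives the sum rule
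\begin{align}
\cN&\equiv3\beta-\gamma_1U_1-\gamma_2U_2\nonumber\\
&=\frac{3\eta}{2}\sum_A\gamma_A\chi_Ac_A\,(\kappa_A-1).
\label{eq:sumrule}
\end{align}
The quantity $\cN$ vanishes for a pair of Kerr black holes, whatever their spins. The errors on $\eta$ and $\beta$ are $O(v_0^3/\rho)$ and $O(v_0^2/\rho)$, so $\Delta\cN$ is set by Eq.~(\ref{eq:dU}). Imposing $\kappa_a=0$, as in Ref.~\cite{KY}, cannot increase it. We obtain
\begin{equation}
\Delta\kappa_s\leq\frac{128\,\eta\,v_0}{15\rho\sqrt G\,D_{-1}}\,
\frac{\sqrt{\gamma_1^2/w_1+\gamma_2^2/w_2}}{|\gamma_1\chi_1c_1+\gamma_2\chi_2c_2|}.
\label{eq:kappas}
\end{equation}

\subsubsection{Constraints from the spin-induced octupole moments}

For $N=3$, with $\kappa_1$, $\kappa_2$, $\lambda_1$ and $\lambda_2$ all free, $\hat\Gamma$ is a $2\times2$ matrix. Put $p_A=\|\hat a_3\|P_3(c_A)$ and $q_A=\frac{5}{32}\sqrt G\,D_2P^1_3(c_A)$. Equation~(\ref{eq:main}) becomes
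\begin{equation}
\Delta\lambda_A=\frac{\eta}{\rho v_0^2(X_A\chi_A)^3}\sqrt{\frac{p_B^2+q_B^2}{p_1^2q_2^2+p_2^2q_1^2+q_1^2q_2^2}}.
\label{eq:lambda}
\end{equation}
The errors diverge when both $q_A$ tend to zero, which is the degeneracy of the aligned-spin test. A single nonzero $q_A$ removes it.

\subsubsection{Comparison with aligned spins}

The lower bounds in Table~\ref{Tab:Main} follow from Eq.~(\ref{eq:CS}), applied to the nonprecessing waveform with $s_1$ and $s_2$ free. They hold even if higher harmonics and higher PN terms are included.

First let $\kappa_a=0$, and put $z_A=s_A/X_A$. For $w_A=0$, Eq.~(\ref{eq:sigma}) reads
\begin{align}
\sigma={}&5(z_1+z_2)^2+\tfrac{1}{16}(z_1-z_2)^2\nonumber\\
&+5(\kappa_s-1)(z_1^2+z_2^2).
\end{align}
The Kerr part is a positive definite quadratic form, so its derivative along a line of constant $\beta$ is nonzero for generic spins. We can therefore choose a displacement with $\xi_{\kappa_s}=1$ which preserves the masses, $\beta$ and $\sigma$. It changes the phase first at 2.5PN order, so $\xi^T\Gamma\xi=O(\rho^2)$. Hence $\Delta\kappa_s$ is at least of order $1/\rho$, which exceeds Eq.~(\ref{eq:kappas}) by a factor of order $1/v_0$.

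Next let both moments of order $\ell$ be free, and displace them so that $\sum_Au_{A\ell}P_\ell(c_A)=0$. The leading term (\ref{eq:dPsi}) cancels and there are no sidebands. Thus $\xi^T\Gamma\xi=O(\rho^2v_0^{2n_\ell-8})$, which gives the last two rows. For $\ell=2$ the first surviving term is at 3PN order~\cite{KAM}, which gives the second row.

\subsection{Errors from an isotropic population of binary systems}\label{subsec:pop}

We now fix the masses, the spin magnitudes and the distance, and take $c_1$, $c_2$ and $\cos\iota$ independent and uniform on $[-1,1]$. The tilts excluded above have probability zero. We place the source overhead of two interferometers which record $h_+$ and $h_\times$. If $\rho_*$ is the face-on SNR in one of them, Eq.~(\ref{eq:H}) gives
\begin{equation}
\rho\sqrt G=\rho_*\sqrt{1-\cos^4\iota}\geq\rho_*\sin\iota .
\end{equation}

Put $K=128\eta v_0/(15\rho_*D_{-1})$ and $Y=\sum_A\gamma_A\chi_Ac_A$. If the right side of Eq.~(\ref{eq:kappas}) exceeds $\varepsilon$, then
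\begin{equation}
|Y|<\frac{\sqrt2\,K\gamma_A}{\varepsilon\,S_A\sin\theta_A\sin\iota}
\end{equation}
for at least one $A$. At fixed $\theta_A$ and $\iota$, the variable $Y$ is uniform on an interval of length $2\gamma_B\chi_B$. The isotropic mean of $1/\sin\theta_A$, and of $1/\sin\iota$, is $\pi/2$. The fraction of binaries whose leading-order error exceeds $\varepsilon$ is therefore at most
\begin{equation}
\frac{\sqrt2\,\pi^2K}{4\varepsilon\chi_1\chi_2}\Big(\frac{\gamma_1}{\gamma_2X_1^2}+\frac{\gamma_2}{\gamma_1X_2^2}\Big).
\label{eq:fraction}
\end{equation}

For DECIGO the constants are elementary. Take $f_0=0.166$~Hz and use only the band $1/2\leq y\leq2$, that is 0.021--1.33~Hz. There the noise curve of Refs.~\cite{YagiSeto,KY} equals $S_0[1+(f_0/f)^4]$ to within $4\%$, with $S_0=7.05\times10^{-48}\,\mathrm{Hz}^{-1}$. The moments of $\mu$ are $\mu_k/\mu_0$, where
\begin{equation}
\mu_k=\int_{1/2}^2\frac{y^{k+7}\,dy}{1+y^{12}} .
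\end{equation}
We have $\mu_4=\ln2$. For $-2\leq k\leq3$, subtracting the two tails from the integral over $(0,\infty)$ gives
\begin{equation}
\mu_k=\frac{\pi/12}{\sin[\pi(4-k)/12]}-t(4-k)-t(8+k),
\end{equation}
with $t(a)=\sum_{i\geq0}(-1)^i2^{-a-12i}/(a+12i)$. In order of increasing $k$ these are 0.2565915, 0.2636692, 0.2861876, 0.3283586, 0.3985055 and 0.5114802. Each $D_p^2$ is a ratio of two Gram determinants, and we find $D_{-1}=0.070$ for $N=2$ and $D_2=0.034$ for $N=3$.

As an example, take $M=10^3M_\odot$, $m_1=2m_2$, $\chi_1=\chi_2=0.9$ and a luminosity distance $D_L=1$~Gpc. Then $v_0=0.137$, $\gamma_1=47$ and $\gamma_2=56.375$. The SNR follows from
\begin{equation}
\rho_*^2=\frac{5\,\mu_0\,M_c^{5/3}}{2\,(\pi f_0)^{4/3}D_L^2S_0},
\end{equation}
and is $\rho_*=2.7\times10^4$. With $N=2$ and $\kappa_a=0$, Eq.~(\ref{eq:kappas}) gives $\Delta\kappa_s\leq2\times10^{-3}$ for an edge-on binary with both tilts equal to $45^\circ$. The bound (\ref{eq:fraction}) is $0.0075/\varepsilon$, so the leading-order error on $\kappa_s$ is below $0.1$ for at least $92\%$ of the orientations.

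With all four quadrupole and octupole parameters free, Eq.~(\ref{eq:du}) gives
\begin{equation}
\Delta\lambda_1\leq\frac{0.38}{|P^1_3(c_1)|\sin\iota},\qquad
\Delta\lambda_2\leq\frac{3.1}{|P^1_3(c_2)|\sin\iota}.
\end{equation}
Now $|P_3^1(c)|\geq0.76$ for $|c|\leq0.30$ and for $0.57\leq|c|\leq0.99$, while $\sin\iota\geq1/2$ with probability $0.866$. The leading-order error on the octupole of the primary is thus below unity for at least $60\%$ of the orientations, with no assumption about the quadrupole or octupole of its companion.

These numbers evaluate the leading term of an expansion at $v_0=0.137$, and we have not bounded the remainder at that value. They also refer to one choice of masses and distance. They illustrate the size of the effect and should not be compared directly with the astrophysical fractions of Ref.~\cite{KY}.

\section{Summary and future directions}\label{sec:con}

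We have shown that a generic precessing inspiral with unequal masses tests the Kerr nature of each component separately, to every multipole order. The assumptions $\kappa_a=\lambda_a=0$ of Ref.~\cite{KY} are not needed for such a source. From the octupole onwards, the individual moments are measured with the same power of the velocity as if all the other parameters were known. The sum rule (\ref{eq:sumrule}) achieves the same for $\kappa_s$.

The error formulas require a large SNR, many precession cycles in the band, and $v_0$ small compared with the fractional mass difference. They do not cover the heaviest LISA sources, which are seen only close to merger. The leading statistical errors do not depend on the higher PN coefficients of the black hole waveform. An unbiased measurement would need those coefficients through the order of the moment being tested, and for large $\ell$ they are not yet known. Freeing the tidal coefficients would add further parameters from 5PN order.

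A natural next step is to add the octupole torque (\ref{eq:dOmega}) to a precessing waveform model and to repeat the population study of Ref.~\cite{KY} with $\lambda_1$ and $\lambda_2$ both free. Such a study would also determine the size of the corrections to the leading-order errors derived here.

\begin{thebibliography}{99}
\bibitem{GWTC4} LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2603.19020.
\bibitem{LISA} P.~Amaro-Seoane \emph{et al.}, arXiv:1702.00786.
\bibitem{DECIGO} N.~Seto, S.~Kawamura and T.~Nakamura, Phys. Rev. Lett. \textbf{87}, 221103 (2001).
\bibitem{Hansen} R.~O.~Hansen, J. Math. Phys. \textbf{15}, 46 (1974).
\bibitem{RyanBS} F.~D.~Ryan, Phys. Rev. D \textbf{55}, 6081 (1997).
\bibitem{KAM} N.~V.~Krishnendu, K.~G.~Arun and C.~K.~Mishra, Phys. Rev. Lett. \textbf{119}, 091101 (2017).
\bibitem{KY} N.~V.~Krishnendu and A.~B.~Yelikar, Class. Quantum Grav. \textbf{37}, 205019 (2020), arXiv:1904.12712.
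\bibitem{Kong} Y.-L.~Kong and J.-d.~Zhang, arXiv:2401.12066.
\bibitem{Divyajyoti} Divyajyoti \emph{et al.}, arXiv:2311.05506.
\bibitem{Saini} P.~Saini and N.~V.~Krishnendu, Phys. Rev. D \textbf{109}, 024009 (2024).
\bibitem{Das} R.~Das, N.~V.~Krishnendu, M.~Saleem, C.~K.~Mishra and K.~G.~Arun, arXiv:2604.09828.
\bibitem{Sanger} E.~M.~S\"anger, A.~Buonanno, A.~K.~Mehta and J.~Steinhoff, arXiv:2608.07237.
\bibitem{Ryan95} F.~D.~Ryan, Phys. Rev. D \textbf{52}, 5707 (1995).
\bibitem{LiLovelace} C.~Li and G.~Lovelace, arXiv:gr-qc/0702146.
\bibitem{LaHaye} M.~LaHaye, H.~Yang, B.~Bonga and Z.~Lyu, Phys. Rev. D \textbf{108}, 043018 (2023).
\bibitem{Lyu} Z.~Lyu, M.~LaHaye, H.~Yang and B.~Bonga, arXiv:2308.09032.
\bibitem{Loutrel} N.~Loutrel, R.~Brito, A.~Maselli and P.~Pani, arXiv:2203.01725 and arXiv:2309.17404.
\bibitem{Lundgren} A.~Lundgren and R.~O'Shaughnessy, Phys. Rev. D \textbf{89}, 044021 (2014).
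\bibitem{Chatziioannou} K.~Chatziioannou, A.~Klein, N.~Yunes and N.~Cornish, arXiv:1307.4418.
\bibitem{Fairhurst} S.~Fairhurst \emph{et al.}, arXiv:1908.05707.
\bibitem{OShaughnessy} R.~O'Shaughnessy, P.~Nepal and A.~Lundgren, arXiv:1509.06581.
\bibitem{Racine} \'E.~Racine, Phys. Rev. D \textbf{78}, 044021 (2008).
\bibitem{Apostolatos} T.~A.~Apostolatos, C.~Cutler, G.~J.~Sussman and K.~S.~Thorne, Phys. Rev. D \textbf{49}, 6274 (1994).
\bibitem{Kidder} L.~E.~Kidder, Phys. Rev. D \textbf{52}, 821 (1995).
\bibitem{Arun} K.~G.~Arun, A.~Buonanno, G.~Faye and E.~Ochsner, Phys. Rev. D \textbf{79}, 104023 (2009).
\bibitem{Poisson} E.~Poisson, Phys. Rev. D \textbf{57}, 5287 (1998).
\bibitem{Mikoczi} B.~Mik\'oczi, M.~Vas\'uth and L.~\'A.~Gergely, Phys. Rev. D \textbf{71}, 124043 (2005).
\bibitem{Thorne} K.~S.~Thorne, Rev. Mod. Phys. \textbf{52}, 299 (1980).
\bibitem{Marsat} S.~Marsat, arXiv:1411.4118.
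\bibitem{CutlerFlanagan} C.~Cutler and \'E.~E.~Flanagan, Phys. Rev. D \textbf{49}, 2658 (1994).
\bibitem{Vallisneri} M.~Vallisneri, Phys. Rev. D \textbf{77}, 042001 (2008).
\bibitem{Alvi} K.~Alvi, Phys. Rev. D \textbf{64}, 104020 (2001).
\bibitem{YagiSeto} K.~Yagi and N.~Seto, Phys. Rev. D \textbf{83}, 044011 (2011).
\end{thebibliography}

\end{document}
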